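\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\obs}{obs}

\title{\bf Shortest Valid Predictive Bands for\\ Conformal Sensitivity Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conformal sensitivity analysis predicts potential outcomes and individual treatment effects (ITEs) under bounded unmeasured confounding. Its coverage guarantee is exact when the propensity score is known, but its bands can be longer than necessary by an arbitrary factor. This paper extends the guarantee to a family of calibration rules that is large enough to reach the optimal length. Exact coverage needs only a range for the propensity score, and the coverage lost to an incorrect range has a bound free of the confounding strength. For every data distribution in the model, we determine the smallest limiting length that a finite-sample valid procedure can attain, for a potential outcome and for the ITE. For a potential outcome it has an explicit formula. Under strong overlap, we bound the excess length by the $L^1$ error of any fitted model, and we show that the resulting rate is minimax over H\"older classes.
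\end{abstract}

\section{Introduction}

A patient is offered surgery, and the only evidence comes from hospital records. She wants a range for what the operation would do for her. Surgeons chose past patients partly for unrecorded reasons, so an honest range must allow for confounding. But if it allows for more than it has to, it may hide a benefit that the records do establish.

Yin, Shi, Wang and Blei \cite{yin} address the first concern with conformal sensitivity analysis (CSA). Their main theorem assumes the marginal sensitivity model (MSM) with parameter $\Gamma$. It states that CSA covers a potential outcome with probability at least $1-\alpha$ if the propensity score is known. With an estimated score, the guarantee loses a term proportional to $\Gamma$. The theorem does not address length, and their sharper variant, based on covariate balancing, has no coverage theorem.

This paper addresses both concerns. We bound the unobservable miscoverage by the mean of an observable loss, and we calibrate that loss. The loss has free parameters. Every choice gives coverage, one choice gives CSA, and the best choice gives the shortest band.

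There are four main results. Theorem~\ref{thm:cover} proves finite-sample coverage for the whole family, without strong overlap and without the factor $\Gamma$. Theorem~\ref{thm:opt} identifies the optimal length among all valid procedures, with no regularity conditions. It includes the ITE of a unit with both outcomes missing. Theorem~\ref{thm:oracle} bounds the distance to this optimum in finite samples, and Theorem~\ref{thm:rate} shows that the rate cannot be improved.

\subsection{Related Work}

\noindent\textbf{Conformal Inference.}
Conformal prediction \cite{vovk} was extended to covariate shift in \cite{tib} and to counterfactuals in \cite{leicandes}. Our calibration adapts conformal risk control \cite{crc}. Our losses can be negative, so we add a noisy threshold, a device from differential privacy \cite{dwork}. Optimal length has been studied for exchangeable data \cite{leiwass}, for several observed sources \cite{yangjin}, and for a known covariate shift, where Li \cite{li} bounds excess length by $L^1$ density error. Lee \cite{lee} finds the optimal cutoff for a fixed score under monotone sample selection.

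For the ITE, Zhang and Richardson \cite{zhang} study population prediction intervals in randomized experiments. Tao, Zhou and Yang \cite{tao} show that finite expected length is impossible when the overlap constant is unknown. Our lower bound uses a resampling argument of the kind found there and in \cite{barber}.

\medskip\noindent\textbf{Sensitivity Analysis.}
The MSM is due to Tan \cite{tan}. Sharp bounds on average effects appear in \cite{dg,dgk}. With a known propensity score, our Lemma~\ref{lem:loss} is a version of the dual bound in \cite{dgk}. The principle that a badly fitted dual variable costs only sharpness comes from these papers and from \cite{ji}. Jin and Egami \cite{jinegami} use a related idea to calibrate harm rates of policies. Ai and Ren \cite{ai} give conformal bands under a different, $f$-divergence, sensitivity model.

The closest work besides \cite{yin} is that of Jin, Ren and Cand\`es \cite{jrc}, who found CSA independently. They also give a procedure with training-conditional coverage. It is sharp, for a fixed score, over all shifts whose likelihood ratio obeys given pointwise bounds. That class is larger than the MSM allows. They describe the population worst case over the smaller causal class, but their procedures do not calibrate to it. Section~\ref{sec:ex} shows that both of their procedures can be arbitrarily far from optimal, whatever the score.

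\section{Conformal Inference under Unmeasured Confounding}

\subsection{Problem Setup}

Units are i.i.d.\ from a law $Q$ of $(X,T,Y(0),Y(1))$ on $\bR^p\times\{0,1\}\times\bR^2$. We observe $(X,T,Y)$ with $Y=Y(T)$, whose law is $P=\obs(Q)$. Let $\mu$ be the law of $X$, let $P_x$ be the law of $(T,Y)$ given $X=x$, and let $F_x$ be the law of $Y$ given $X=x,T=1$. The propensity score is $e(x)=\bP(T=1\mid X=x)\in(0,1)$, and $o=(1-e)/e$ is the odds of control.

\begin{definition}[Marginal sensitivity model]
The law $Q$ satisfies the MSM with parameter $\Gamma\ge1$ if, for $t=0,1$ and almost every $x$, the laws of $Y(t)$ given $(X=x,T=0)$ and given $(X=x,T=1)$ have a density ratio in $[1/\Gamma,\Gamma]$.
\end{definition}

This is the model of \cite{yin}, by their Lemma 1. The analyst also specifies a \emph{propensity range}: Borel functions $0<e_-(x)\le e_+(x)<1$. A known or plugged-in score has $e_-=e_+$. Strong overlap alone corresponds to the range $[\eta,1-\eta]$. The matching bounds on the odds are $o_-=(1-e_+)/e_+$ and $o_+=(1-e_-)/e_-$. Let $\cM$ be the set of all laws that satisfy the MSM and have $e_-\le e\le e_+$ almost surely.

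The target $\tau$ is $Y(0)$, $Y(1)$ or $Y(1)-Y(0)$ for a new unit of which only $X$ is seen. Statements about $Y(1)$ apply to $Y(0)$ by exchanging the arms. Fix $\alpha\in(0,1)$. A procedure $\hat C$ is \emph{valid} if $\bP(\tau\in\hat C(X))\ge1-\alpha$ under every $Q\in\cM$, at the given sample size.

Bands are measurable sets and may use a uniform variable $\xi$ drawn with the new unit. Any other randomization is counted as part of the data. Given the data, a band has an \emph{inclusion function} $\phi(x,y)=\bP_\xi(y\in\hat C(x))$ and a length
\[
\len(\hat C)=\len(\phi)=\iint\phi(x,y)\,dy\,\mu(dx).
\]
Conversely, every Borel $\phi$ with values in $[0,1]$ arises from the band $\{y:\phi(x,y)>\xi\}$.

\subsection{The Existing Guarantee}

Let $V(x,y)$ be a real-valued score and $\hat e$ an estimated propensity score with odds $\hat o$, both fitted on separate data. Put $u=1+\Gamma\hat o$, $\ell=1+\hat o/\Gamma$ and $V_i=V(X_i,Y_i)$. Up to the treatment of ties, CSA reports $\{y:V(x,y)\le\lambda\}$ for the least $\lambda$ such that
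\begin{equation}\label{eq:csa}
(1-\alpha)\Big[u(x)+\sum_{i=1}^nT_iu(X_i)\one\{V_i>\lambda\}\Big]\le\alpha\sum_{i=1}^nT_i\ell(X_i)\one\{V_i\le\lambda\}.
\end{equation}
Under strong overlap, Theorem 1 of \cite{yin} bounds its coverage of $Y(1)$ from below by
\begin{equation}\label{eq:old}
1-\alpha-\tfrac{\Gamma}{2}\,\E\,|e(X)/\hat e(X)-1|.
\end{equation}

\section{Optimal Sensitivity Analysis for ITEs}

We first build the loss and calibrate it. We then find the optimal length and show how to reach it. All proofs are in Appendix~\ref{app}.

\subsection{From Confounding Strength to an Observable Loss}

Let $R$ equal $\Gamma$ with probability $1/(1+\Gamma)$ and $1/\Gamma$ otherwise, so that $\E R=1$. Define
\[
h(o,\gamma)=\E(oR-\gamma)_+ .
\]
Choose any Borel functions $\gamma(x)\ge0$ and $b(x)\in[0,1]$, and put
\[
a=\max\{h(o_-,\gamma)-o_-b,\ h(o_+,\gamma)-o_+b\}.
\]
Since $h(o,\gamma)\ge(o-\gamma)_+$, we have $a\ge-\gamma$ and $a\ge-o_-b$. The loss of a band $C$ is
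\begin{equation}\label{eq:loss}
L=A+T\,(1+\gamma(X))\,\one\{Y\notin C(X)\},\qquad A=Ta(X)+(1-T)b(X).
\end{equation}

\begin{lemma}\label{lem:loss}
Under the MSM, $\bP(Y(1)\notin C(X)\mid X)\le\E[L\mid X]+d(X)$, where
\[
d=(1-b)\,(1-e/e_-)_++b\,(e/e_+-1)_+ .
\]
In particular, $d=0$ wherever the propensity range is correct.
\end{lemma}

One choice of $b$ is especially useful. The \emph{chord choice} is
\[
b=\frac{h(o_+,\gamma)-h(o_-,\gamma)}{o_+-o_-}\ \text{ if }o_-<o_+,\qquad b=\frac{h(o_-,\gamma)}{o_-}\ \text{ if }o_-=o_+ .
\]
The function $h(\cdot,\gamma)$ is convex, nondecreasing, $1$-Lipschitz and zero at zero. So this choice has $b\in[0,1]$, $a\in[-\gamma,0]$ and $|L|\le1+\gamma$.

\subsection{From the Loss to the Predictive Band}

\begin{algo}[Dual calibration for $Y(1)$]\label{alg:cal}
The inputs are $V,\gamma,b$, a propensity range and a constant $\theta\ge0$, all chosen independently of $n$ calibration units.
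\begin{enumerate}
\item For each calibration unit, treated or not, compute $A_i$ and
\[
L_i(\lambda)=A_i+T_i(1+\gamma(X_i))\one\{V_i>\lambda\}.
\]
\item Draw $\zeta$ from the exponential law with mean $\theta$, with $\zeta=0$ if $\theta=0$. Return $\hat C(x)=\bR$ if $\sum_iA_i+\max\{a(x),b(x)\}+\zeta>\alpha(n+1)$.
\item Otherwise return $\hat C(x)=\{y:V(x,y)\le\hat\lambda(x)\}$, where $\inf\emptyset=\infty$ and
\[
\hat\lambda(x)=\inf\Big\{\lambda\in\bR:\sum_{i=1}^nL_i(\lambda)+1+\gamma(x)+a(x)\le\alpha(n+1)\Big\}.
\]
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:cover}
Suppose the MSM holds, and $\alpha\theta\ge b(x)-a(x)$ at every $x$ with $a(x)<0$ and $b(x)>\alpha$. Then for every $n$, Algorithm~\ref{alg:cal} satisfies
\[
\bP(Y(1)\in\hat C(X))\ \ge\ 1-\alpha-\E\,d(X).
\]
In particular, it is valid.
\end{theorem}

\noindent\textbf{CSA as a Special Case.}
Take $e_-=e_+=\hat e$, $b=\alpha$, $\gamma=\hat o\{(1-\alpha)\Gamma+\alpha/\Gamma\}$ and $\theta=0$. Then $a=-\alpha\hat o/\Gamma$, step 2 is redundant, and step 3 is exactly \eqref{eq:csa}. For i.i.d.\ units, the coverage of CSA is therefore at least
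\[
1-\alpha-\E\big[(1-\alpha)(1-e/\hat e)_++\alpha(e/\hat e-1)_+\big].
\]
The proof of \eqref{eq:old} normalizes the estimated weights to have mean one, which amounts to $\E[e/\hat e]=1$. In that case our error term is $\frac12\E|e/\hat e-1|$, the term in \eqref{eq:old} divided by $\Gamma$.

\subsection{The Shortest Valid Band}

At an atom of $\mu$, the data reveal the propensity score. Elsewhere, a sample cannot rule out that it oscillates between $e_-$ and $e_+$ on a very fine scale. The following definition accounts for both facts. From now on, $P$ is the observed law of some member of $\cM$.

\begin{definition}
The \emph{effective range} $v_P(x)$ is $\{e(x)\}$ at the atoms of $\mu$ and $[e_-(x),e_+(x)]$ elsewhere. Let $\cM_P$ be the model with this range. Let $\cI(P)$ be the set of finite mixtures of laws in $\cM_P$ whose observed law is $P$. Define
\[
W(\phi)=\sup_{Q\in\cI(P)}\E_Q[1-\phi(X,\tau)],\qquad S_\alpha(P)=\inf\{\len(\phi):W(\phi)\le\alpha\}.
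\]
\end{definition}

If the propensity score is known, $\cM$ is convex and $\cI(P)$ is the usual identified set. The definition of $S_\alpha$ makes sense for all $\alpha>0$, and $S_\alpha=0$ for $\alpha\ge1$.

\begin{theorem}\label{thm:opt}
Fix $\Gamma$, $\alpha$, a propensity range and a target $\tau\in\{Y(0),Y(1),Y(1)-Y(0)\}$. Then $S_\alpha(P)<\infty$ for every $P$, and the following hold.
\begin{enumerate}
\item[(i)] Every valid procedure, at every sample size and every $P$, has $\E\len(\hat C)\ge S_\alpha(P)$. Moreover, $\bP(\len(\hat C)>s)\le\pi$ implies $s\ge S_{\alpha+\pi}(P)$ for $s\ge0$.
\item[(ii)] There is a procedure $\hat C_n$, valid at every sample size $n$, such that for every $P$ and every $t>0$,
\[
\bP\big(\len(\hat C_n)\le S_\alpha(P)+t\big)\to1 .
\]
\end{enumerate}
\end{theorem}

The proof shows that $S_\alpha(P)$ is continuous in $\alpha$. So by (i), no valid procedure can lower the limit in (ii), even at a single $P$.

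\medskip\noindent\textbf{An Explicit Formula.}
For $\tau=Y(1)$ we can compute the optimum. In the next two statements, $o_\pm$ refer to the effective range. Let $O_x$ take values in $\{o_-(x),o_+(x)\}$, have mean $o(x)$, and be independent of $R$. Put
\[
H(x,\gamma)=\E(O_xR-\gamma)_+,\qquad\Lambda(x)=\{o_-/\Gamma,\ o_+/\Gamma,\ \Gamma o_-,\ \Gamma o_+\}.
\]

\begin{lemma}\label{lem:worst}
Let $\tau=Y(1)$ and $q_s(x)=F_x\{y:\phi(x,y)\le s\}$. Then
\[
W(\phi)=\int_0^1\E\Big[e(X)\min_{\gamma\in\Lambda(X)}\{(1+\gamma)q_s(X)+H(X,\gamma)\}\Big]ds .
\]
For a nonrandomized band, this is the mean of the loss \eqref{eq:loss} with the minimizing $\gamma$ and the chord choice of $b$.
\end{lemma}

\begin{proposition}\label{prop:formula}
Let $\tau=Y(1)$, and suppose $F_x$ has a density $f(y\mid x)$. Then
\[
S_\alpha(P)=\max_{\nu\ge0}\{\E J_\nu(X)-\nu\alpha\},
\]
where
\begin{equation}\label{eq:J}
J_\nu(x)=\min_{\gamma\in\Lambda(x)}\Big[\int\min\{1,\ \nu(1+\gamma)e(x)f(y\mid x)\}\,dy+\nu e(x)H(x,\gamma)\Big].
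\end{equation}
With $\gamma_\nu(x)$ a minimizer, the band $C_\nu(x)=\{y:\nu(1+\gamma_\nu(x))e(x)f(y\mid x)\ge1\}$ minimizes $\len+\nu W$.
\end{proposition}

Thus each individual receives a level set of the observed density, at one of at most four heights.

\subsection{Sharpness in Finite Samples}

The procedure in Theorem~\ref{thm:opt}(ii) searches a countable list and has no rate. We now obtain a rate from a fitted model. In this subsection, assume $\eta\le e_-\le e_+\le1-\eta$ for some $\eta>0$. Put $K=\Gamma/\eta$ if $\tau$ is a potential outcome, and $K=19\Gamma/\eta^2$ if $\tau$ is the ITE.

Let $\hat P_x$ be any estimate of $P_x$ whose propensity $\hat e$ lies in the range and whose treated outcome law has a density $\hat f$. Its error is $\delta=\int\|\hat P_x-P_x\|\,\mu(dx)$, where $\|\cdot\|$ is the $L^1$ norm of a signed measure. Call $P$ \emph{regular} if its effective range equals the specified range. This holds whenever the propensity score is known or one covariate is continuous.

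\begin{lemma}\label{lem:cand}
Given $\hat P$, $\nu>0$ and $m\ge2$, one can construct an inclusion function $\phi_\nu$ and a function $L_\nu$ of $(X,T,Y)$, with $|L_\nu|\le K$, such that:
\begin{enumerate}
\item[(a)] $\E_Q[1-\phi_\nu(X,\tau)]\le\E_QL_\nu$ for every $Q\in\cM$;
\item[(b)] if $P$ is regular, then $\len(\phi_\nu)+\nu\,\E_PL_\nu\le S_{\alpha'}(P)+\nu(\alpha'+2K\delta+1/m)$ for all $\alpha'>0$.
\end{enumerate}
For $\tau=Y(1)$, one may take the band $C_\nu$ of Proposition~\ref{prop:formula} computed from $(\hat e,\hat f)$, with the loss \eqref{eq:loss} for $\gamma_\nu$ and the chord choice.
\end{lemma}

\begin{algo}[Fitting and tuning]\label{alg:tune}
Use three folds of size $m\ge2$. Put $\varepsilon=3K\sqrt{(\log m)/m}$.
\begin{enumerate}
\item Fit $\hat P$ on the first fold. Form the candidates of Lemma~\ref{lem:cand} for $\nu_k=(1+1/m)^k$, $|k|\le m^2$.
\item Find the least $k$ whose mean loss on the second fold is at most $\alpha-3\varepsilon$. If there is none, or if $\alpha\le3\varepsilon$, return $\bR$. If $k=-m^2$, keep candidate $k$. Otherwise let $\xi$ choose between candidates $k-1$ and $k$, with the weights that make the mean loss equal to $\alpha-3\varepsilon$.
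\item For the ITE, return this band. For $Y(1)$, give each unit its own $\xi$ as an extra covariate, which determines its $\nu$. Run Algorithm~\ref{alg:cal} on the third fold with $\gamma=\gamma_\nu$, the chord choice, $V=-\nu(1+\gamma_\nu)\hat e\hat f$ and $\theta=K/\alpha$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:oracle}
Algorithm~\ref{alg:tune} is valid, however $\hat P$ is fitted. Let $P$ be regular, condition on the first fold, and put $\alpha'=\alpha-2K\delta-5\varepsilon$. If $\alpha'>0$ and $S_{\alpha'}(P)\le2^m/m$, then with probability at least $1-8m^{-2}$,
\[
\len(\hat C)\le S_{\alpha'}(P)+3\cdot2^{-m}.
\]
\end{theorem}

The function $\alpha\mapsto S_\alpha$ is convex, so
\begin{equation}\label{eq:convex}
S_{\alpha-t}-S_\alpha\le(2t/\alpha)\,S_{\alpha/2}\qquad(0\le t\le\alpha/2).
\end{equation}
The excess length is therefore $O(\delta+\sqrt{(\log m)/m})$.

To see that this is the right order, let $e_-=e_+=1/2$. Let $\mathcal H(\beta,B)$ be the set of observed laws with $X$ uniform on $[0,1]^p$, control outcomes equal to zero, and treated outcomes in $[0,1]$ with a density $f(y\mid x)$ of $\beta$-H\"older norm at most $B$ on $[0,1]^{p+1}$.

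\begin{theorem}\label{thm:rate}
Let $\alpha<1/2$, $\Gamma\ge1$ and $\beta>0$, and let $B$ be large enough in terms of $\alpha,\Gamma,\beta,p$. For $\tau=Y(1)$ and for the ITE, as the sample size $n\to\infty$,
\[
\inf_{\hat C\ \mathrm{valid}}\ \sup_{P\in\mathcal H(\beta,B)}\big\{\E\len(\hat C\cap[0,1])-S_\alpha(P)\big\}\asymp n^{-\beta/(2\beta+p+1)} .
\]
Algorithm~\ref{alg:tune} attains this rate.
\end{theorem}

\section{Practical Considerations of the Algorithms}

\noindent\textbf{Choice of the Loss.}
Algorithm~\ref{alg:cal} accepts any score, including those that give intervals. The choice $\gamma=\Gamma o_+$, $b=\theta=0$ needs no fitting and has $a=0$. With a known propensity score, it is the minimizer in Lemma~\ref{lem:worst} wherever the miscoverage among the treated is at most $1/(1+\Gamma)$. Elsewhere the minimizer is $\gamma=o/\Gamma$, with $b=1-1/\Gamma$ and again $a=\theta=0$. Choosing the loss is then a binary classification problem, and its errors affect only the length.

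\medskip\noindent\textbf{Computational Cost.}
Algorithm~\ref{alg:cal} needs one sort, and then one binary search per target unit. A candidate for $Y(1)$ needs at most four one-dimensional integrals per unit. A candidate for the ITE needs an optimization over functions, for which we give no efficient method.

\medskip\noindent\textbf{Marginal Coverage.}
As in \cite{yin}, coverage is averaged over $X$. A shortest band may cover poorly in groups whose outcomes are hard to predict.

\section{Examples}\label{sec:ex}

Both examples have $e=1/2$ and $\tau=Y(1)$. They compare the population criteria to which the procedures calibrate. Let $\bar q$ be a band's average miscoverage among the treated, and put
\[
U_1=\tfrac12(1+\Gamma)\bar q,\qquad U_2=1-\tfrac12(1+1/\Gamma)(1-\bar q).
\]
CSA requires $(1-\alpha)U_1+\alpha U_2\le\alpha$. The training-conditional procedure of \cite{jrc} requires the weaker condition $\min\{U_1,U_2\}\le\alpha$.

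\medskip\noindent\textbf{An Unbounded Gap.}
Let $\Gamma>1$ and let $e$ be known. Either criterion forces $\bar q\le q_0$, for a constant $q_0<\alpha$ that depends only on $\alpha$ and $\Gamma$. Suppose $F_x$ is uniform on $[0,M]$ for a fraction $\alpha$ of the covariates, and uniform on $[0,1]$ for the rest. Whatever the score, a band meeting either criterion has length at least $(\alpha-q_0)M$. But reporting $\emptyset$ for the first group and $[0,1]$ for the second shows that $S_\alpha(P)\le1$. The ratio is unbounded in $M$.

\medskip\noindent\textbf{Gaussian Outcomes.}
Let $X$ be continuous, $F_x=N(0,1)$, $\Gamma=3$ and $\alpha=0.1$. With $e$ known, CSA has $\bar q=1/28$ and, with the absolute residual score, length $4.20$. The optimum has $\bar q=1/20$ and length $3.92$, which the second criterion also reaches here. If we know only that $e\in[1/4,3/4]$, the optimum has $\bar q=1/50$ and length $4.65$. These optima follow from Proposition~\ref{prop:formula} with $\nu\approx8.55$, $\gamma_\nu=3$ and with $\nu\approx7.50$, $\gamma_\nu=9$. Their difference is the exact cost of the wider range.

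\section{Discussion}

We extended the coverage theorem of CSA to a family of losses, found the shortest length compatible with finite-sample validity, and reached it at the minimax rate. Several questions remain. Our optimum is over all measurable bands, and requiring intervals may increase it. For the ITE we have neither an explicit formula nor a fast algorithm. The lower bound in Theorem~\ref{thm:rate} uses a degenerate control outcome, so the ITE may admit faster rates when both outcome laws are smooth.

\newpage
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
\appendix
\section{Proofs}\label{app}

\subsection{Coverage}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
Fix $x$. Let $r$ be the density, with respect to $F_x$, of the law of $Y(1)$ in the control arm. Put $q=F_x(C(x)^c)$ and $\tilde q=\int_{C(x)^c}r\,dF_x$. Let $o'$ be the point of $[o_-,o_+]$ nearest to $o$. Then
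\[
o'\tilde q\le\gamma q+\int(o'r-\gamma)_+\,dF_x\le\gamma q+h(o',\gamma)\le\gamma q+a+o'b .
\]
The second inequality holds because $r\in[1/\Gamma,\Gamma]$ has mean one and a convex function lies below its chord. The third holds because $h(\cdot,\gamma)$ is convex.

The conditional miscoverage is $e(q+o\tilde q)$, and $\E[L\mid X=x]=e\{(1+\gamma)q+a+ob\}$. Their difference is at most $e(o-o')(\tilde q-b)$. This is at most $d$, since $\tilde q\in[0,1]$, $e(o-o_+)=1-e/e_-$ and $e(o_--o)=e/e_+-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We may assume $\E d(X)<\infty$. Index the new unit by $N=n+1$, and write $z^-=\max\{-z,0\}$. From $a\ge-o_-b$ we get
\begin{equation}\label{eq:neg}
e\,a^-\le(1-e)b+d .
\end{equation}
So the losses have integrable negative parts, and the expectations below are defined. Let
\[
G=\Big\{\sum_{i\le N}A_i+\zeta\le\alpha N\Big\},\qquad\lambda'=\inf\Big\{\lambda:\sum_{i\le N}L_i(\lambda)\le\alpha N\Big\}.
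\]
Each $L_i$ is a nonincreasing right-continuous step function that equals $A_i$ for large $\lambda$. Hence $\sum_{i\le N}L_i(\lambda')\le\alpha N$ on $G$. Both $G$ and $\lambda'$ are symmetric in the $N$ units, so $\E[L_N(\lambda')\one_G]\le\alpha\bP(G)$.

Let $\hat G\subset G$ be the event that the algorithm reaches step 3 at $X_N$. Since $a\ge-\gamma$ and $b\le1$, we have $L_N(\lambda)\le1+\gamma(X_N)+a(X_N)$. Thus $\lambda'\le\hat\lambda(X_N)$. Apply Lemma~\ref{lem:loss} conditionally on the calibration data, $\zeta$ and $X_N$, which determine $\hat G$. The miscoverage is at most
\begin{equation}\label{eq:main}
\E[\one_{\hat G}\{L_N(\lambda')+d(X_N)\}]\le\alpha\bP(G)+\E[\one_{G\setminus\hat G}A_N^-]+\E[\one_{\hat G}\,d(X_N)].
\end{equation}
It remains to show that
\begin{equation}\label{eq:gate}
\E[\one_{G\setminus\hat G}A_N^-]\le\alpha\bP(G^c)+\E[\one_{\hat G^c}\,d(X_N)].
\end{equation}

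Condition on the calibration data and $X_N=x$. If $a\ge0$ at $x$, the left side is zero. Otherwise put $s=\alpha N-\sum_{i\le n}A_i-b$, so that $\hat G^c=\{\zeta>s\}$. The left side equals $e\,a^-w$, where $w=\bP(s<\zeta\le s+b-a)\le\bP(\zeta>s)$.

We claim that $bw\le\alpha\bP(\zeta>s)$. This is clear if $b\le\alpha$. If $b>\alpha$, it holds because $\zeta$ has hazard rate at most $1/\theta$ and $(b-a)/\theta\le\alpha$. By \eqref{eq:neg},
\[
e\,a^-w\le\{\alpha(1-e)+d\}\,\bP(\zeta>s).
\]
Since $\{T_N=0,\ \zeta>s\}\subset G^c$, this proves \eqref{eq:gate}. Substituting in \eqref{eq:main} gives the theorem.
\end{proof}

\subsection{The Optimal Length}

For $Q\in\cM$ and $c,M>0$, the MSM gives
\[
Q(|Y(1)|>M)\le Q(o_+(X)>c)+(1+\Gamma c)\,Q(T=1,|Y|>M).
\]
This inequality passes to mixtures, and its right side depends only on $\obs(Q)$. A similar bound holds for $Y(0)$. So $\tau$ is uniformly tight over $\cI(P)$, and $S_\alpha(P)<\infty$ for all $\alpha>0$. Since $\len$ is linear and $W$ is convex, $S_\alpha(P)$ is convex in $\alpha$. It is therefore continuous on $(0,\infty)$.

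\begin{proof}[Proof of Theorem~\ref{thm:opt}(i)]
We first show that a valid procedure covers under every $Q\in\cI(P)$. Write $Q$ as a mixture of laws $Q_j\in\cM_P$, with label $U$. Draw $M$ independent copies $(X_k,U_k)$ of $(X,U)$, and form the random law
\[
\tilde Q=\frac1M\sum_{k\le M}\delta_{X_k}\otimes Q_{U_k}(\cdot\mid X_k).
\]
Almost surely, ties among the $X_k$ occur only at atoms of $\mu$. There the conditional laws share one propensity score, so their mixture satisfies the MSM. Hence $\tilde Q\in\cM$ almost surely.

Sample $n+1$ units from $\tilde Q$ by drawing indices $k$ uniformly. The indices are distinct with probability at least $1-(n+1)^2/M$. Given that event, and averaging over $\tilde Q$, the units are i.i.d.\ from $Q$. Letting $M\to\infty$ shows that the miscoverage under $Q$ is at most $\alpha$.

The function $\phi(x,y)=\bP(y\in\hat C(x))$, averaged over the data, is the same for all $Q\in\cI(P)$. So $W(\phi)\le\alpha$, and $\E\len(\hat C)=\len(\phi)\ge S_\alpha(P)$. For the second claim, use $\phi(x,y)=\bP(y\in\hat C(x),\ \len(\hat C)\le s)$. It has $W(\phi)\le\alpha+\pi$ and $\len(\phi)\le s$.
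\end{proof}

\noindent\textbf{A Compact Model.}
For part (ii), we append the endpoints $v=(v_-,v_+)$ of the range to the covariates and call this \emph{lifting}. We allow $0\le v_-\le v_+\le1$, and we allow the coordinates of $X$ and the outcomes to be $\pm\infty$. The sample space is then compact and metrizable.

For each sign, let $\cK_\pm$ be the set of laws on this space such that, for all continuous $k\ge0$ and $t=0,1$:
\begin{itemize}
\item $\E[k(X,v)(T-v_\pm)]=0$;
\item each of $\E[k(X,v,Y(t))\,T(1-v_\pm)]$ and $\E[k(X,v,Y(t))\,(1-T)v_\pm]$ is at most $\Gamma$ times the other.
\end{itemize}
Where $0<v_\pm<1$, these conditions say that the propensity score is $v_\pm$ and the MSM holds. Both sets are convex and weakly compact. So is the convex hull $\cK$ of their union. We use two facts.

First, if a law satisfies the MSM and its propensity score lies in a given range, its lift lies in $\cK$. To see this, choose a sign at random given $X$ so that $v_\pm$ has mean $e(X)$. Draw $T$ with probability $v_\pm$, and draw the outcomes from their original law given $(X,T)$. This reproduces the law, and conditioning on the sign gives a member of $\cK_\pm$.

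Second, let $\tilde P$ be the lift of $P$ by $v_P$. Then the lift of $\cI(P)$ is the compact set $\{Q\in\cK:\obs(Q)=\tilde P\}$. One inclusion is the first fact. For the other, each component of such a $Q$ with positive weight has $v=v_P(X)$ and finite $X$ and $Y$. The MSM makes the missing outcome finite too, so the component is the lift of a law in $\cM_P$.

Let $\phi:\bR^{p+1}\to[0,1]$ be continuous with compact support. Set $\phi(X,\tau)=0$ when any coordinate is infinite. Then $Q\mapsto\E_Q\phi$ is lower semicontinuous. Call $(\phi,L)$ \emph{certified} if $L$ is a continuous function of $(X,v,T,Y)$ on the compactified space and $\E_Q(1-\phi)\le\E_QL$ for all $Q\in\cK$.

We use Sion's theorem \cite{sion} in the following form. Suppose a real function is concave and upper semicontinuous in a variable ranging over a compact convex set, and convex and continuous in a second variable ranging over a convex set. Then the supremum over the first and the infimum over the second commute.

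\begin{lemma}\label{lem:list}
There is a countable list of certified pairs $(\phi_j,L_j)$ with the following property. For every $P$ and all $\alpha,t>0$, some $j$ has $\E_{\tilde P}L_j<\alpha$ and $\len(\phi_j)<S_\alpha(P)+t$.
\end{lemma}

\begin{proof}
For each integer $M$, choose a countable uniformly dense set of the continuous $[0,1]$-valued functions supported in $[-M,M]^{p+1}$. Let $\Phi$ be the union of these sets. List all pairs $(\phi,L)$ with $\phi\in\Phi$ and
\[
L=L_0+\sup_{Q\in\cK}\E_Q(1-\phi-L_0),
\]
where $L_0$ ranges over a countable dense set of continuous functions of $(X,v,T,Y)$. These pairs are certified.

By continuity of $S_\alpha$, there are $\psi$ and $\alpha_1$ with $W(\psi)<\alpha_1<\alpha$ and $\len(\psi)<S_\alpha+t$. By the Vitali--Carath\'eodory theorem, we may enlarge $\psi$ to a lower semicontinuous function with values in $[0,1]$ and keep both inequalities. It is then an increasing limit of nonnegative continuous functions $\psi_k$ with compact support. The open sets $\{Q:\E_Q\psi_k>1-\alpha_1\}$ increase and cover the lift of $\cI(P)$. By compactness, one of them covers it. Approximating that $\psi_k$ gives $\phi\in\Phi$ with $W(\phi)<\alpha$ and $\len(\phi)<S_\alpha+t$.

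By Sion's theorem, with $L_0$ ranging over all continuous functions,
\[
\inf_{L_0}\sup_{Q\in\cK}\{\E_{\tilde P}L_0+\E_Q(1-\phi-L_0)\}=\sup_{Q\in\cK}\inf_{L_0}\{\E_{\tilde P}L_0+\E_Q(1-\phi-L_0)\}=W(\phi).
\]
The last equality holds because the inner infimum is $-\infty$ unless $\obs(Q)=\tilde P$. The supremum on the left is $2$-Lipschitz in $L_0$. So some $L_0$ in the dense set gives $\E_{\tilde P}L<\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(ii)]
Use two folds of size $m=\lfloor n/2\rfloor$, and put $\pi_m=2/m+4m\exp(-m^{1/4}/2)$. Return $\bR$ if $m<2$ or $\pi_m\ge\alpha$.

The first fold narrows the range. If a value $x$ occurs $k\ge1$ times, with treated fraction $\bar T_x$, intersect its range with $\bar T_x\pm\sqrt{(\log m)/k}$. Keep the original range if the intersection is empty or if $x$ does not occur. Call the result $\hat v$. By Hoeffding's inequality given the covariates, $\hat v$ contains the propensity score almost everywhere, with probability at least $1-2/m$.

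Put $s_j(x)=\int\phi_j(x,y)\,dy$. Call $j$ eligible if $j\le m$ and both $|L_j|$ and $s_j$ are bounded by $m^{1/8}$. Accept an eligible $j$ if the mean of $L_j(X,\hat v(X),T,Y)$ on the second fold is at most $\alpha-\pi_m-m^{-1/4}$. Return the accepted $\phi_j$ with the least mean of $s_j$ on that fold, or $\bR$ if none is accepted.

With probability at least $1-\pi_m$, the range $\hat v$ is correct and, by Hoeffding's inequality, all these means are within $m^{-1/4}$ of their expectations given the first fold. On that event the true law, lifted by $\hat v$, lies in $\cK$. So the returned band has conditional miscoverage at most $\alpha-\pi_m$. This proves validity.

Now fix $P$ and take $j$ from Lemma~\ref{lem:list}. At each atom of $\mu$, $\hat v$ converges in probability to $v_P$. At almost every other point, $\hat v=v_P$. Since $L_j$ is bounded and continuous, its expectation given the first fold converges in probability to $\E_{\tilde P}L_j<\alpha$. So with probability tending to one, $j$ is accepted and $\len(\hat C_n)\le\len(\phi_j)+2m^{-1/4}\le S_\alpha(P)+t$.
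\end{proof}

\subsection{The Explicit Formula}

\begin{proof}[Proof of Lemma~\ref{lem:worst}]
The chord choice has $a+o(x)b=H(x,\gamma)$. So the loss of the band $\{\phi>s\}$ has conditional mean $e\{(1+\gamma)q_s+H\}$ under $P$. Lemma~\ref{lem:loss} bounds the miscoverage by the mean loss under every law in $\cM_P$, and hence under mixtures. Since $1-\phi=\int_0^1\one\{\phi\le s\}\,ds$, the stated integral is an upper bound on $W(\phi)$.

We now construct a law that attains it. Draw $(X,T)$ as under $P$. Given $X=x$ and $T=1$, draw $Y(1)\sim F_x$, and let $U$ be the randomized probability integral transform of $1-\phi(x,Y(1))$. Let $(O,R)$ be a function of $U$ that has the law of $(O_x,R)$ and makes $OR$ nondecreasing in $U$. Given $X=x$ and $T=0$, let $(Y(1),O,R)$ have density $OR/o(x)$ with respect to this treated law. Draw $Y(0)$ from the observed control law, independently of the rest given $X$. The observed law is $P$.

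Given $(X,O)$, the odds of control equal $O$. The density ratio of $Y(1)$ between the arms is $\E[R\mid X,O,Y(1),T=1]$, which lies in $[1/\Gamma,\Gamma]$. So conditioning on $\{O=o_-(X)\}$ or on its complement gives a law in $\cM_P$, and the constructed law lies in $\cI(P)$.

Among the treated at $x$, the event $\{\phi\le s\}$ equals $\{U>1-q_s\}$ almost surely. Hence some $\gamma\in\Lambda(x)$ has $OR\ge\gamma$ on this event and $OR\le\gamma$ off it. The miscoverage of $\{\phi>s\}$ at $x$ is therefore
\[
e\big(q_s+\E[OR\,\one\{\phi\le s\}\mid X=x,T=1]\big)=e\{(1+\gamma)q_s+H(x,\gamma)\}.
\]
Integrating over $x$ and $s$ gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
By Lemma~\ref{lem:worst}, $\len(\phi)+\nu W(\phi)$ is the average over $s$ and $x$ of
\[
|C|+\nu e\min_{\gamma\in\Lambda(x)}\Big\{(1+\gamma)\int_{C^c}f\,dy+H\Big\},\qquad C=\{y:\phi(x,y)>s\}.
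\]
Minimizing over $C$ for each $\gamma$ shows that this is at least $J_\nu(x)$, with equality at $C_\nu(x)$. Thus $\E J_\nu=\min_\phi\{\len(\phi)+\nu W(\phi)\}\le S_\alpha+\nu\alpha$.

Now let $-\nu\le0$ be a subgradient at $\alpha$ of the convex nonincreasing function $S$. For every $\phi$ and every $\alpha'>W(\phi)$, we have $\len(\phi)+\nu\alpha'\ge S_{\alpha'}+\nu\alpha'\ge S_\alpha+\nu\alpha$. Letting $\alpha'\downarrow W(\phi)$ gives equality for this $\nu$.
\end{proof}

\subsection{Finite-Sample Length}

For the ITE we need losses with a uniform bound, and these come from a stability property. Fix a range $v\subset[\eta,1-\eta]$. Let $\cK_v$ be the compact convex set of laws of $(T,Y(0),Y(1))$ obtained from members of $\cK$ in which $(X,v)$ is constant. It does not depend on the value of $X$.

\begin{lemma}\label{lem:stable}
Let $Q\in\cK_v$, and let $P'$ be a law of $(T,Y)$ with propensity in $v$. Then some $Q'\in\cK_v$ has $\obs(Q')=P'$ and $\|Q'-Q\|\le K_0\|P'-\obs(Q)\|$, where $K_0=9\Gamma/\eta^2$.
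\end{lemma}

\begin{proof}
Write $D=\|P'-\obs(Q)\|$.

\emph{One component.} First let $Q$ be $w$ times a single MSM law with propensity in $v$, and let $P'$ be a multiple of a law with propensity in $v$. If $P'=0$, take $Q'=0$. If $Q=0$, take an unconfounded completion of $P'$. In both cases the distance is $D$.

Otherwise, each arm of $Q$ has mass at least $\eta w$. Let $D_t$ be the total variation distance between the old and new observed outcome laws in arm $t$. Then $D_0+D_1\le D/(\eta w)$. Apply the transition kernel of their maximal coupling to $Y(t)$, in both arms. This preserves the MSM, and it changes $Y(t)$ with probability at most $\Gamma D_t$. Then rescale the two arms to their masses under $P'$. The result is a multiple of an MSM law, has observed measure $P'$, and is within $2\Gamma D/\eta+D\le3\Gamma D/\eta$ of $Q$.

\emph{Two components.} In general $Q=Q^-+Q^+$, with both terms of the above form. Let $\omega\in[0,1]$ be a density of $\obs(Q^+)$ with respect to $\obs(Q)$. Split $P'$ into $(1-\omega)P'$ and $\omega P'$. The distances from these parts to $\obs(Q^-)$ and $\obs(Q^+)$ sum to $D$.

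The arm masses $s_t^\pm$ of the two parts must satisfy $o_-s_1^\pm\le s_0^\pm\le o_+s_1^\pm$. Each of these four constraints fails by at most $D/\eta$. With $s_1^\pm$ and $s_0^-+s_0^+$ fixed, they define an interval for $s_0^+$. The interval is nonempty, because splitting the control mass in proportion to $s_1^\pm$ satisfies them. So moving control mass at most $D/\eta$ between the parts restores all four. The two distances now sum to at most $3D/\eta$. Apply the first case to each part and add the results.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cand}]
For any loss bounded by $K$, replacing $P_x$ by $\hat P_x$ changes its mean under $\mu$ by at most $K\delta$.

\emph{Potential outcome.} For $\gamma\in\Lambda(x)$ we have $|L|\le1+\gamma\le\Gamma/\eta$. Part (a) is Lemma~\ref{lem:loss}. At each $x$, the plug-in pair $(C_\nu,\gamma_\nu)$ minimizes $|C|+\nu\E_{\hat P_x}L$ over $C$ and $\gamma\in\Lambda(x)$. Given $\phi$ with $W(\phi)\le\alpha'$, compare this pair with the band $\{\phi>s\}$ and its minimizing $\gamma$ from Lemma~\ref{lem:worst}. Integrating over $x$ and $s$ gives
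\[
\len(\phi_\nu)+\nu\E_PL_\nu\le\len(\phi)+\nu(\alpha'+2K\delta).
\]
This proves (b).

\emph{ITE.} Form a countable list as in Lemma~\ref{lem:list}, but without covariates and with $L_0$ ranging over a dense subset of the continuous functions bounded by $K_0$. At a point $x$ with range $v$, put
\[
L=L_0+\sup_{Q\in\cK_v}\E_Q(1-\phi-L_0).
\]
The supremum is upper semicontinuous in $v$, and hence Borel. Also $|L|\le2K_0+1\le K$. At each $x$, choose the first pair in the list that comes within $\nu/m$ of the infimum of $\int\phi\,dy+\nu\E_{\hat P_x}L$. This defines Borel functions $\phi_\nu$ and $L_\nu$. Part (a) holds because the conditional laws of any $Q\in\cM$ lie in $\cK_v$.

For each listed $\phi$, Sion's theorem and Lemma~\ref{lem:stable} give
\begin{align*}
\inf_{L_0}\E_{P_x}L&=\sup_{Q\in\cK_v}\{\E_Q(1-\phi)-K_0\|\obs(Q)-P_x\|\}\\
&\le\sup\{\E_Q(1-\phi):Q\in\cK_v,\ \obs(Q)=P_x\}.
\end{align*}
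Take $(\phi_j,L_j)$ from Lemma~\ref{lem:list} at level $\alpha'$. For $\phi=\phi_j(x,\cdot)$, the last supremum is at most $\E_{P_x}L_j$, because the pair is certified. Approximating $\phi_j(x,\cdot)$ from the list, we get
\[
\inf_{\phi,L}\Big\{\int\phi\,dy+\nu\E_{P_x}L\Big\}\le\int\phi_j(x,y)\,dy+\nu\E_{P_x}L_j .
\]
The chosen pair exceeds this infimum by at most $\nu(2K\|\hat P_x-P_x\|+1/m)$. Integrate over $x$ and let $t\downarrow0$ in Lemma~\ref{lem:list} to obtain (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Condition on the first fold, and put $\rho_k=\E_PL_{\nu_k}$. By Lemma~\ref{lem:cand}(a), $\rho_k\ge0$. By Hoeffding's inequality, all $2m^2+1$ mean losses are within $\varepsilon$ of the $\rho_k$, except with probability $6m^{-5/2}$. On this good event, any selected mixture has expected loss $\rho\le\alpha-2\varepsilon$. Note that $\varepsilon\ge3/m$.

For the ITE with $\alpha>3\varepsilon$, the miscoverage is thus at most $\alpha-2\varepsilon+6m^{-5/2}\le\alpha$. For $Y(1)$, validity follows from Theorem~\ref{thm:cover}, since $b-a\le K=\alpha\theta$.

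For the length, work on the good event. Put $S=S_{\alpha'}(P)$ and $\alpha''=\alpha-5\varepsilon+1/m$. Lemma~\ref{lem:cand}(b) says that
\begin{equation}\label{eq:lag}
\len(\phi_{\nu_k})-S\le\nu_k(\alpha''-\rho_k).
\end{equation}
At $k=m^2$ we have $\nu_k\ge2^m$, so $\rho_k\le\alpha''+1/m\le\alpha-4\varepsilon$. Hence step 2 finds an index $k$.

If that index is $-m^2$, then $\nu_k\le2^{-m}$. Lemma~\ref{lem:cand}(b) at level $1$ bounds the length by $\nu_k(1+2K\delta+1/m)\le3\cdot2^{-m}$.

Otherwise the mixture has $\rho\ge\alpha-4\varepsilon$. Average \eqref{eq:lag} over its two candidates, using $\nu_k=(1+1/m)\nu_{k-1}$ and $\alpha''-\rho_k\le1$. The length of the mixture exceeds $S$ by at most
\[
\nu_{k-1}(\alpha''-\rho+1/m)\le\nu_{k-1}(2/m-\varepsilon)\le0 .
\]
This completes the proof for the ITE.

For $Y(1)$, the tuned band is $\{V\le-1\}$. On the third fold, $\sum_iL_i(-1)\le m(\alpha-\varepsilon)$ except with probability $m^{-9/2}$. Since $\alpha>5\varepsilon$,
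\[
\bP(K+\zeta>m\varepsilon)\le\exp(-2\alpha\sqrt{m\log m})\le m^{-30}.
\]
Outside these two events, Algorithm~\ref{alg:cal} reaches step 3 with $\hat\lambda\le-1$ at every point. Its output is then contained in the tuned band. The three failure probabilities sum to at most $8m^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Every law in $\cI(P)$ has $Y(0)=0$, so the two targets have the same $S_\alpha(P)$. Put $t=n^{-1/(2\beta+p+1)}$.

\emph{Upper bound.} Estimate $f$ by projection on polynomials of degree $\lfloor\beta\rfloor$ in cubes with side of order $t$, giving unit $i$ the weight $2T_i$. The squared $L^2$ error has expectation $O(t^{2\beta}+1/(nt^{p+1}))=O(t^{2\beta})$. Taking the positive part and normalizing in $y$ at most doubles the $L^1$ error. So $\E\delta=O(t^\beta)$. Lengths inside $[0,1]$, and $S$ at every level, are at most one. Theorem~\ref{thm:oracle} and \eqref{eq:convex} therefore bound the expected excess by
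\[
(2/\alpha)(2K\,\E\delta+5\varepsilon)+O(n^{-2})=O(t^\beta).
\]

\emph{Lower bound.} We use Assouad's method. Put $u=(1+\Gamma)/2$. Since $\alpha<1/2$, we can fix $s$ with $\alpha/u<s<1/(1+\Gamma)$. Start from the step density equal to $c=4s/3$ on $[0,3/4]$ and to $4(1-s)>\Gamma c$ on $(3/4,1]$. Smoothing its jump over a short window gives a smooth nondecreasing density $f_0$ with two properties. First, $f_0=c$ on an interval $[0,y_0]$ with $ucy_0>\alpha$. Second, $f_0\ge\Gamma c$ beyond its $1/(1+\Gamma)$ quantile $y_1>y_0$. Choose $w>0$ with $ucw\le\alpha\le uc(y_0-w)$.

Place order $t^{-(p+1)}$ bumps $g_j$ with disjoint supports in $[0,1]^p\times[0,w]$. Each is a copy, at width $t$ and height $c_1t^\beta$, of one nonzero smooth function that integrates to zero in $y$ for every $x$. For signs $\sigma_j$, put $g_\sigma=\sum_j\sigma_jg_j$ and $f_\sigma=f_0+g_\sigma$. For small $c_1$ and large $B$, these densities define laws $P_\sigma\in\mathcal H(\beta,B)$. Changing one sign gives a Kullback--Leibler divergence $O(nc_1^2t^{2\beta+p+1})=O(c_1^2)$ between the samples. So their total variation distance is at most $1/2$ for small $c_1$.

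Let $Q_\sigma\in\cM$ have observed law $P_\sigma$, with density ratio $\Gamma$ on $[0,y_1]$ and $1/\Gamma$ beyond it. Under $Q_\sigma$, the target has conditional density $f^*$, which equals $uf_\sigma$ on $[0,y_1]$ and $uf_0/\Gamma$ beyond. Thus $f^*<uc$ exactly where $g_\sigma<0$.

Remove from $[0,1]^{p+1}$ the set $\{g_\sigma<0\}$, together with enough of $[0,1]^p\times[w,y_0]$ that the removed $Q_\sigma$-mass is $\alpha$. Let $\phi^*$ be the indicator of what remains. No law in $\cI(P_\sigma)$ has target density above $uf_\sigma$. So $W(\phi^*)\le\alpha$ and $S_\alpha(P_\sigma)\le\len(\phi^*)$.

For a valid procedure, put $\phi_\sigma(x,y)=\bP_\sigma(y\in\hat C(x))$. All integrals below are over $[0,1]^{p+1}$. Validity under $Q_\sigma$ gives $\int(\phi_\sigma-\phi^*)f^*\ge0$. Hence the excess length at $P_\sigma$ is at least
\[
\int(\phi_\sigma-\phi^*)\Big(1-\frac{f^*}{uc}\Big)\ \ge\ \frac1c\int\big\{(g_\sigma)_+(1-\phi_\sigma)+(-g_\sigma)_+\,\phi_\sigma\big\}.
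\]
The inequality holds because the first integrand is nonnegative everywhere and equals the second, divided by $c$, on the bumps.

If $\sigma$ and $\sigma'$ differ only at $j$, then $|\phi_\sigma-\phi_{\sigma'}|\le1/2$. So their two contributions from the support of $g_j$ sum to at least $(2c)^{-1}\int|g_j|$. Averaging over $\sigma$, the excess length is at least $(4c)^{-1}\sum_j\int|g_j|\asymp t^\beta$.
\end{proof}

\end{document}
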